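\documentclass[11pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem*{mtheorem}{Main Theorem}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\bdy}{\partial}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Exotic Point Leaf Maximal Foliations in Positive Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grove and Searle proved that a simply connected, positively curved, fixed point homogeneous manifold is diffeomorphic to a compact rank one symmetric space. We show that the corresponding statement for point leaf maximal singular Riemannian foliations is true for leaves of dimension at most three and false for leaves of every dimension at least five. The counterexamples include positively curved exotic complex and quaternionic projective spaces in infinitely many dimensions. Infinitely many of them are not connected sums of a projective space with a homotopy sphere.
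\end{abstract}

\maketitle

\section{Introduction}

The symmetry program in positive curvature has two aims: to classify manifolds with large symmetry, and to be led to new examples where classification fails. One of its basic results is due to Grove and Searle \cite{GS}. Suppose a compact group acts isometrically on a closed, simply connected, positively curved manifold, and is transitive on the normal spheres to a component of its fixed point set. Then the manifold is diffeomorphic to a compact rank one symmetric space (CROSS).

Moreno \cite{Mo} replaced the orbits by the leaves of a singular Riemannian foliation, and called the resulting foliations \textit{point leaf maximal}. He recovered the diffeomorphism classification when the leaves are circles. In general he obtained the cohomology ring of a CROSS, and in some cases its homeomorphism type. This left open whether the theorem of Grove and Searle needs a group at all. We show that it does, and we decide the question for every leaf dimension but one. Below, a \textit{$k$-foliation} is a point leaf maximal foliation whose regular leaves have dimension $k\geq1$.

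\begin{mtheorem}\leavevmode
\begin{enumerate}
\item[(i)] If $k\leq 3$, every closed, simply connected, positively curved manifold with a $k$-foliation is diffeomorphic to a CROSS.
\item[(ii)] If $k\geq5$, there is a positively curved exotic sphere with a $k$-foliation. If $k\geq6$, there is one in each dimension $40+144t>k$.
\item[(iii)] Let $k\geq7$ be odd and let $d=40+144t\geq k+7$ with $t\geq1$. There are positively curved manifolds with $k$-foliations that are homeomorphic, but not diffeomorphic, to
\[\CP^{d/2},\qquad \CP^{d/2+1},\qquad\text{and, if $k\equiv3 \bmod 4$,}\quad\HP^{d/4}.\]
The second of these is not diffeomorphic to the connected sum of $\CP^{d/2+1}$ with any homotopy sphere.
\end{enumerate}
\end{mtheorem}

By \cite{GS}, none of the foliations in (ii) and (iii) is homogeneous. We do not settle the case $k=4$. Nor do we decide whether the classification always holds up to homeomorphism; all our examples are homeomorphic to a CROSS.

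Positively curved exotic spheres were found only recently. He, Liu and Yau \cite{HLY} treated all homotopy $7$-spheres. Their method was extended by Galaz-Garc\'ia \cite{GG0} and by Deng, Hu and Zhang \cite{DHZ} to all \textit{star spheres}, which are modeled on Speran\c{c}a's bundles \cite{Sp}. Galaz-Garc\'ia then found exotic star spheres in infinitely many dimensions \cite{GG1,GG2}. Part (ii) comes from observing that such metrics can be made to carry foliations. The examples in these papers are all homotopy spheres, and part (iii) takes two further steps. First, we show that the gluing maps of star spheres can be undone, in families, through positively curved metrics. Second, we prove a partial converse to Moreno's structure theorem: any such family can be inserted along the point leaves of a CROSS without losing positive curvature.

We prove all the curvature estimates that we need. For the existence of exotic star spheres in infinitely many dimensions we rely on the preprint \cite{GG2}, whose proof uses computer calculations.

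Section \ref{Pre} collects the background and a curvature estimate for thin fibers. Section \ref{Star} constructs metrics on star spheres, proves (ii), and produces the families of metrics. Section \ref{Real} contains the converse to the structure theorem. Parts (i) and (iii) are proved in Section \ref{Class}.

\section{Preliminaries}\label{Pre}

\subsection{Point Leaf Maximal Foliations}\label{PLM}
A singular Riemannian foliation (SRF) with closed leaves is \textit{point leaf maximal} if the set of point leaves has a component $F_0$ whose normal spheres are single leaves of the infinitesimal foliation. In positive curvature, the Structure Theorem of \cite{Mo} provides a \textit{soul leaf} $L_s$ and a foliated decomposition
\[M=D(F_0)\cup D(L_s)\]
into tubular neighborhoods. The leaves outside $F_0\cup L_s$ are diffeomorphic to the normal sphere $S^k$ of $F_0$. The infinitesimal foliation of a normal sphere of $L_s$ is given by the fibers of a Riemannian submersion.

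The \textit{linear models} are as follows. Let $E$ and $E'$ be real, complex or quaternionic inner product spaces. Let $K$ be $\{1\}$, $S^1$ or $S^3$ respectively, acting by scalars, and write $S^k=S(E')$. Then
\[M_0=S(E\oplus E')/K=\big(D(E)\times S^k\ \cup\ S(E)\times D^{k+1}\big)/K\]
is foliated by the images of the spheres in the $E'$ direction. Its point leaves form $F_0=S(E)/K$, with normal bundle $\nu=S(E)\times_KE'$.

We use two standard facts. An SRF pulls back to an SRF under a Riemannian submersion with connected fibers. Also, if a compact group acts freely by isometries, an SRF whose leaves are unions of orbits descends to an SRF of the quotient.

\subsection{Star Spheres}\label{StarPre}
Let $V$ be an orthogonal representation of $S^3$ of dimension $d$. Call a smooth map $\theta:S(V)\to S^3$ \textit{equivariant} if $\theta(qy)=q\theta(y)q^{-1}$. Then $\sigma(y)=\theta(y)^{-1}y$ is a diffeomorphism, and
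\[\Sigma=D(V)\cup_\sigma D(V)\]
is called a \textit{star sphere} for $V$. Equivariantly homotopic maps $\theta$ give isotopic maps $\sigma$; see \cite[Lemma 2.1]{GG1}. We quote two results.

\begin{enumerate}
\item[(S1)] The Gromoll--Meyer exotic $7$-sphere is a star sphere for $\RR\oplus\im\HH\oplus\im\HH$, where $S^3$ acts by conjugation \cite{DPR}; see also \cite[\S1]{GG1}.
\item[(S2)] For $d=40+144t$, $t\geq0$, there is an exotic star sphere $\Sigma_d$ of order three for $\RR^{d-7}\oplus\HH\oplus\im\HH$. Here $S^3$ acts trivially, by left multiplication and by conjugation on the three summands. For $t\geq1$, its Kervaire--Milnor invariant $P(\Sigma_d)\in\pi_d^s\otimes\mathbb{Z}_{(3)}$ has nonzero image in $\pi_d\tmf_{(3)}$ \cite[Theorem A, its proof, and Lemma 8.2]{GG2}.
\end{enumerate}
In (S2), the image of $J$ has no $3$-torsion in even degrees, so $P(\Sigma_d)$ has no indeterminacy at the prime $3$.

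Suppose $V=\RR^c\oplus V_0$, with $c\geq1$ and trivial action on $\RR^c$. At a fixed point of $S(V)$ we have $\theta=\pm1$. Changing the sign of $\theta$ changes $\sigma$ by an element of $SO(V)$. So after an equivariant homotopy we may assume that $\theta=1$ near this point. By stereographic projection,
\begin{equation}\label{local}
\theta\text{ is then a compactly supported equivariant map }\RR^{c-1}\oplus V_0\to S^3 .
\end{equation}

\subsection{Thin Fibers}\label{Thin}
Consider a Riemannian submersion with horizontal and vertical spaces $\mathcal H$ and $\mathcal V$. View its curvature tensor $R$ as a symmetric form on bivectors. A decomposable bivector splits as $\omega=\alpha+\tau+\beta$, where $\alpha\in\Lambda^2\mathcal H$ and $\beta\in\Lambda^2\mathcal V$ are decomposable and $\tau\in\mathcal H\otimes\mathcal V$. Let $Q$ be the quadratic form on $\mathcal H\otimes\mathcal V$ which is symmetric in its two horizontal slots and in its two vertical slots, and satisfies $Q(X\otimes U)=R(X\wedge U,X\wedge U)$. The Bianchi identity gives $R(\tau,\tau)=Q(\tau)+R(\alpha,\beta)$. Hence
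\begin{equation}\label{split}
R(\omega,\omega)=R(\alpha,\alpha)+R(\beta,\beta)+Q(\tau)+2R(\alpha,\tau)+2R(\beta,\tau)+3R(\alpha,\beta).
\end{equation}

Now let $B$ be a compact positively curved manifold, possibly with boundary, and let $f>0$ be a function on $B$. Take a bundle over $B$ with closed fibers, a horizontal distribution, and a fiberwise metric $\hat g$ with $\sec\geq\kappa>0$. For horizontal $X$ put $S_X=\frac12\hat g^{-1}\mathcal L_X\hat g$. Let $D_X$ be the second Lie derivative of $\hat g$ along the horizontal lifts of the geodesic with velocity $X$. Using $\hat g$ to measure vertical vectors, define a form $Q_0$, with the same symmetries as $Q$, by
\[
Q_0(X\otimes U)=-\frac{\Hess f(X,X)}{f}|U|^2-2X(\log f)\langle S_XU,U\rangle+|S_XU|^2-\tfrac12D_X(U,U).
\]
Define a linear map $\mathcal C:\mathcal H\otimes\mathcal V\to\Lambda^2\mathcal V$, using the Levi-Civita connection of the fiber, by
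\[\langle\mathcal C(X\otimes U),U_1\wedge U_2\rangle=\langle(\nabla_{U_1}S_X)U_2-(\nabla_{U_2}S_X)U_1,U\rangle .\]

\begin{lemma}[Thin Fiber Lemma]
If $Q_0(\tau)>\frac2\kappa|\mathcal C\tau|^2$ for all $\tau\neq0$, then the submersion metric $g_B+\epsilon^2f^2\hat g$ is positively curved for all small $\epsilon>0$.
\end{lemma}

\begin{proof}
Identify unit vertical vectors of the new metric with those of $\hat g$ by rescaling. In orthonormal frames, O'Neill's tensor $A$ is $O(\epsilon)$, and the second fundamental form of the fibers does not depend on $\epsilon$. O'Neill's formulas \cite[9.28]{Be} give
\begin{gather*}
R(\alpha,\alpha)\geq\big(\min\sec_B-O(\epsilon^2)\big)|\alpha|^2,\qquad R(\beta,\beta)\geq\Big(\frac{\kappa}{\epsilon^2f^2}-O(1)\Big)|\beta|^2,\\
R(\alpha,\tau)=O(\epsilon)|\alpha||\tau|,\qquad R(\alpha,\beta)=O(1)|\alpha||\beta|,\\
|R(\beta,\tau)|\leq\frac1{\epsilon f}|\mathcal C\tau||\beta|+O(\epsilon)|\beta||\tau|.
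\end{gather*}
A holonomy field $U$ along a horizontal geodesic with velocity $X$ is a Jacobi field. So $R(X\wedge U,X\wedge U)=-\frac12(|U|^2)''+|U'|^2$, and expanding this gives $Q=Q_0+O(\epsilon^2)$. Finally,
\[\frac2{\epsilon f}|\mathcal C\tau||\beta|\leq\frac{\kappa}{2\epsilon^2f^2}|\beta|^2+\frac2\kappa|\mathcal C\tau|^2 .\]
By compactness, the right side of \eqref{split} is therefore at least
\[c_1\big(|\alpha|^2+|\tau|^2+\epsilon^{-2}|\beta|^2\big)-O(\epsilon)|\tau|(|\alpha|+|\beta|)-O(1)|\alpha||\beta|\]
for some $c_1>0$. This is positive for small $\epsilon$.
\end{proof}

\section{Star Quotients}\label{Star}

\subsection{The Metrics}\label{Metrics}
The following is a version of the two-disc construction of \cite{HLY,GG0,DHZ}. The idea of pairing a cap on which the fiber length is very concave with a doubly warped cap is theirs. We arrange it so that no gluing theorem is needed, so that it works in families, and so that the base stays rotationally symmetric.

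Let $W$ be an orthogonal representation of $S^3$, and let $S=S(\RR\oplus W)$. We use rotationally symmetric metrics
\[g_h=dt^2+h(t)^2g_{S(W)},\qquad 0\leq t\leq\ell,\]
on $S$. All of them will restrict to the unit round metric on a fixed \textit{cap} $\{t\leq\pi/4\}$; outside the cap we reparametrize the radial coordinate freely.

Let $P\to S$ be a principal $S^3$-bundle with a second free action $\star$ of $S^3$, which commutes with the first and covers the action on $S$. Assume that over $\{t\geq\pi/4\}$ it is the product bundle, with $q\star(y,g)=(qy,qg)$. Call a $\star$-invariant connection $\vartheta$ \textit{admissible} if it is the product connection there. Given $\epsilon>0$ and a function $u(t)\geq0$, give $P$ the metric
\begin{equation}\label{KK}
g_h+r^2|\vartheta|^2,\qquad r^{-2}=\epsilon^{-2}+u .
\end{equation}

\begin{prop}[Quotient Proposition]
For any compact family of admissible connections, there are $h$, $u$ and $\epsilon$ such that every metric \eqref{KK} in the family induces a positively curved metric on $P/\star$.

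Suppose $P=S\times S^3$ and $\vartheta$ is the product connection. Then the induced metric on $P/\star\cong S$ is joined to the round metric by a smooth path of positively curved metrics.
\end{prop}

\begin{proof}
By O'Neill's formula it is enough to consider planes in $P$ that are orthogonal to the $\star$-orbits.

\textit{Over the cap.} Put $u=\Lambda(1-\cos t)$ on the cap, so that $\Hess u\geq\frac{\Lambda}{\sqrt2}\,g_h$. We have $r=\epsilon+O(\epsilon^3)$ and
\[-\Hess r/r=\tfrac12\epsilon^2\Hess u+O(\epsilon^4).\]
The fibers of $P\to S$ are umbilic round spheres of radius $r$. O'Neill's formulas give a constant $C\geq1$, depending only on bounds for the curvature forms of the connections and their covariant derivatives, such that
\begin{gather*}
R(\alpha,\alpha)\geq(1-O(\epsilon^2))|\alpha|^2,\qquad R(\beta,\beta)\geq(\epsilon^{-2}-O(1))|\beta|^2,\\
Q(\tau)\geq\epsilon^2\big(\Lambda/3-C-O(\epsilon^2)\big)|\tau|^2,\qquad |R(\alpha,\tau)|\leq(C\epsilon+O(\epsilon^3))|\alpha||\tau|,\\
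R(\alpha,\beta)=O(1)|\alpha||\beta|,\qquad R(\beta,\tau)=O(\epsilon^3)|\beta||\tau|.
\end{gather*}
Fix $\Lambda>3(C+C^2)$. By \eqref{split}, $P$ itself is positively curved over the cap once $\epsilon$ is small.

\textit{Where the connection is the product connection.} Here \eqref{KK} is a doubly warped product. Its curvature operator is diagonal, with eigenvalues
\begin{equation}\label{warp}
-\frac{h''}{h},\qquad\frac{1-h'^2}{h^2},\qquad-\frac{r''}{r},\qquad-\frac{h'r'}{hr},\qquad\frac{1-r'^2}{r^2}.
\end{equation}
Let $b$ bound the action fields of unit elements of $\im\HH$ on the unit sphere $S(W)$. A vector orthogonal to the $\star$-orbits has the form $a\bdy_t+Z+LZ$. Here $Z$ is tangent to the $t$-level of $S$, and $L$ is a linear map into the fiber directions with $\|L\|\leq bh/r$. A plane of such vectors has a basis $a\bdy_t+Z_1+LZ_1$, $Z_2+LZ_2$. For this basis,
\begin{gather*}
\alpha=a\,\bdy_t\wedge Z_2+Z_1\wedge Z_2,\\
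\tau=a\,\bdy_t\otimes LZ_2+(Z_1\otimes LZ_2-Z_2\otimes LZ_1).
\end{gather*}
The term in parentheses has squared norm at most $2\|L\|^2|Z_1\wedge Z_2|^2$. Also
\[r'/r^3=-\tfrac12u',\qquad r''/r^3=-\tfrac12u''+\tfrac34r^2u'^2.\]
So these planes have curvature bounded below by a positive constant for small $\epsilon$, provided that the two functions
\begin{equation}\label{north}
-\frac{h''}{h}-\frac{b^2h^2}2\max(-u'',0),\qquad\frac{1-h'^2}{h^2}-b^2h\max(-h'u',0)
\end{equation}
have a positive lower bound on $(0,\ell)$. The curvature bound extends to the poles by continuity.

\textit{Choice of $h$ and $u$.} Take $0<\delta<1/2$ with $b^2\Lambda\delta<1/2$. Put $t_1=\pi/2+2/\delta$ and $\ell=t_1+\delta\arccos\delta$. Let
\[h=\sin t\ \text{ on }[0,\pi/2],\qquad h=\delta\sin\frac{\ell-t}{\delta}\ \text{ on }[t_1,\ell].\]
Then $h'(t_1)=-\delta$, and the secant between the two pieces has slope in $(-\delta,0)$. So we can join them smoothly with $h''<0$.

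Extend $u$ from the cap so that $0\leq u'\leq\Lambda$ everywhere and $u''\geq0$ on $[0,t_1]$. On $[t_1,\ell]$ let $u'$ fall to zero, with $|u''|\leq2\Lambda/\delta$ and with $u$ constant near $\ell$.

On $[0,\pi/2]$ both subtracted terms in \eqref{north} vanish. On $[\pi/2,t_1]$ the first vanishes, and the second function is at least $1-\delta^2-b^2\Lambda\delta>0$. On $[t_1,\ell]$ both functions are at least $\delta^{-2}-b^2\Lambda\delta>0$. Choosing $\epsilon$ last proves the first statement.

\textit{The path.} For the product connection, \eqref{north} applies on all of $S$. It holds uniformly for the functions $su$, $0\leq s\leq1$. So, with $\epsilon$ small, we may deform $u$ to $0$. The quotient metric is then a Cheeger deformation of $g_h$. Letting $\epsilon\to\infty$ joins it to $g_h$ through positively curved metrics. Finally, reparametrize and rescale so that $\ell=\pi$, and interpolate linearly between $h$ and $\sin t$. The conditions for smoothness and positive curvature of $g_h$ are preserved by this interpolation.
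\end{proof}

\subsection{Exotic Spheres}

\begin{theorem}
A star sphere for $V=\RR^c\oplus V_0$, where $S^3$ acts trivially on $\RR^c$ and $\dim V_0\geq2$, has a positively curved metric with a $k$-foliation whenever $\dim V_0\leq k+1\leq\dim V$.
\end{theorem}

\begin{proof}
Take $W=V$. Cut $S$ along $\{t=\pi/8\}$, and glue the product bundles over the two discs by $(y,g)\mapsto(y,\theta(y)g)$. Since $\theta$ is equivariant, the actions $q\star(y,g)=(qy,qg)$ fit together to give a free action on the resulting bundle $P$. The maps $(y,g)\mapsto g^{-1}y$ identify $P/\star$ with the star sphere. Admissible connections exist by averaging, so the Quotient Proposition gives a positively curved metric.

Choose a subspace $V'$ of dimension $k+1$ with $V_0\subset V'\subset V$. The group $SO(V')$ acts isometrically on $(S,g_h)$ and contains the image of $S^3$. Its orbits pull back to an SRF of $P$ whose leaves are unions of $\star$-orbits, and this SRF descends to $P/\star$. The fixed points of $SO(V')$ give point leaves, which form a submanifold of codimension $k+1$. All other leaves have dimension $k$. Hence the normal spheres to the point leaves are single leaves.
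\end{proof}

Applying this to (S1) for $k=5$, and to (S2) for $k\geq6$, proves part (ii) of the Main Theorem.

\subsection{Families}
Regard $W$ as the complement of a pole in $S=S(\RR\oplus W)$, and let $g_0$ be the round metric on $S$.

\begin{prop}[Isotopy Proposition]
Let $\theta:\RR^j\oplus W\to S^3$ be equivariant and compactly supported, where $S^3$ acts trivially on $\RR^j$. Let $\sigma_x(y)=\theta(x,y)^{-1}y$ be the associated diffeomorphisms of $S$. Then there is a smooth family $g_{x,s}$ of positively curved metrics on $S$, for $x\in\RR^j$ and $s\in[0,1]$, such that
\[g_{x,0}=g_0,\qquad g_{x,1}=\sigma_x^*g_0,\qquad g_{x,s}=g_0\ \text{ for large }|x|.\]
\end{prop}

\begin{proof}
Write $\theta_x=\theta(x,\cdot)$, and choose the radial coordinate so that all $\theta_x$ are supported inside the cap. On $P=S\times S^3$, the forms
\[\vartheta_{x,s}=g^{-1}dg+s\,\mathrm{Ad}_{g^{-1}}(\theta_x^{-1}d\theta_x),\qquad0\leq s\leq1,\]
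are a compact family of admissible connections. The Quotient Proposition gives positively curved metrics $m_{x,s}$ on $P/\star=S$. The metric $m=m_{x,0}$ does not depend on $x$.

The map $(y,g)\mapsto(y,\theta_x(y)g)$ commutes with both actions and pulls $\vartheta_{x,0}$ back to $\vartheta_{x,1}$. It induces $\sigma_x$ on the quotient. Thus $m_{x,1}=\sigma_x^*m$.

Let $\gamma$ be a path of positively curved metrics from $g_0$ to $m$. Follow $\gamma$, then $m_{x,s}$, and then $\sigma_x^*\gamma$ backwards, making each path stationary near its ends. This joins $g_0$ to $\sigma_x^*g_0$.

Outside a ball in $\RR^j$ we have $\theta_x=1$, and the path merely runs along $\gamma$, waits, and returns. There we let it run only as far as $\gamma(\lambda(x))$, where $\lambda$ is a compactly supported cutoff equal to $1$ near the ball.
\end{proof}

\section{Twisting the Linear Models}\label{Real}

\subsection{A Converse to the Structure Theorem}
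Let $M_0$ be a linear model as in \ref{PLM}, with $k\geq2$. Let $\varphi$ be a diffeomorphism of the sphere bundle $S(\nu)$ covering the identity of $F_0$. Let $M_\varphi$ be obtained by cutting $M_0$ along the boundary of a tubular neighborhood of $F_0$ and regluing by $\varphi$. Coning off $\varphi$ in each fiber shows that $M_\varphi$ is homeomorphic to $M_0$.

\begin{theorem}[Realization Theorem]
Suppose that the fiberwise round metric on $S(\nu)$ is joined to its pullback under $\varphi$ by a smooth path of fiberwise metrics of positive curvature. Then $M_\varphi$ has a positively curved metric with a $k$-foliation.
\end{theorem}

The proof follows the principle that an isotopy of metrics can be built into a long neck, familiar for scalar curvature from \cite{GL}. Here the neck lies near the boundary of the leaf space, where the radius of the leaves can be made very concave.

\begin{proof}
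Pull everything back to $S(E)$. We get $K$-equivariant families of diffeomorphisms $\varphi_e$ and of positively curved metrics $\hat g_{s,e}$ on $S^k$, for $e\in S(E)$ and $s\in\RR$. We may assume that $\hat g_{s,e}=g_0$ for $s\leq0$ and $\hat g_{s,e}=\varphi_e^*g_0$ for $s\geq1$. Then $M_\varphi=\widetilde M/K$, where
\[\widetilde M=D(E)\times S^k\ \cup_\varphi\ S(E)\times D^{k+1}.\]
We construct a $K$-invariant metric on $\widetilde M$.

On the trivial $S^k$-bundle over $\RR\times S(E)$, choose a $K$-invariant horizontal distribution. We require it to be the product distribution for $s\leq0$, and the pullback of the product distribution under $\varphi$ for $s\geq1$. These data and their derivatives are bounded, and the fibers have $\sec\geq\kappa$ for some $\kappa>0$.

\textit{The inner part.} On the disc $\{t<\pi/2\}$ in $E$, take
\[g_B=dt^2+h^2g_{S(E)},\qquad h=2\sin(t/2),\qquad f=\sqrt{c},\qquad c=\cos t .\]
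The metric $g_B$ has curvature $1/4$. For $X=a\bdy_t+Z$ with $Z\perp\bdy_t$, put $\|X\|^2=a^2/c^2+|Z|^2/c$. Then
\begin{equation}\label{hess}
-\frac{\Hess f(X,X)}f=\frac{1+c^2}{4c^2}\,a^2+\frac{1+c}{4c}\,|Z|^2\geq\tfrac14\|X\|^2,\qquad|X\log f|\leq\|X\| .
\end{equation}

Fix small numbers $\eta,c_0\in(0,\frac12)$. Pull back the fiber metrics and the horizontal distribution by
\[\Psi(t,e)=(s(t),e),\qquad s(t)=\eta\log(c_0/c).\]
Where $s\leq0$ the result is a product, so it extends over the center of the disc. Where $s\leq0$ or $s\geq1$, the tensors $S$, $D$ and $\mathcal C$ of \ref{Thin} vanish. So the hypothesis of the Thin Fiber Lemma holds there by \eqref{hess}.

Where $0\leq s\leq1$ we have $c\leq c_0$, $h\geq1$, $0\leq s'\leq\eta/c$ and $s''=\eta/c^2$. Below, $C$ denotes constants independent of $\eta$ and $c_0$. We have
\begin{align*}
|d\Psi(X)|&\leq\eta|a|/c+|Z|\leq(\eta+\sqrt{c_0})\|X\|,\\
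|\nabla d\Psi(X,X)|&\leq C\big(\eta a^2/c^2+\eta|Z|^2/c+|a||Z|\big)\leq C(\eta+\sqrt{c_0})\|X\|^2 .
\end{align*}
By the chain rule, $S_X$ and its derivative along the fiber are bounded by $C|d\Psi(X)|$. Likewise $D_X$ is bounded by $C(|d\Psi(X)|^2+|\nabla d\Psi(X,X)|)$. Give $\mathcal H\otimes\mathcal V$ the norm induced by $\|\cdot\|$ and $\hat g$. With \eqref{hess}, we obtain
\[Q_0(\tau)-\tfrac2\kappa|\mathcal C\tau|^2\geq\big(\tfrac14-C(\eta+\sqrt{c_0})\big)\|\tau\|^2 .\]
Choose $\eta$ and $c_0$ so that the coefficient is positive. Then choose $t_2<\pi/2$ with $s(t_2)>1$. By the Thin Fiber Lemma, $g_B+\epsilon^2f^2\hat g$ is positively curved over $\{t\leq t_2\}$ for small $\epsilon$.

\textit{The outer part.} Near $t=t_2$, in the trivialization given by $\varphi$, this metric is
\[dt^2+h^2g_{S(E)}+r^2g_0,\qquad r=\epsilon f.\]
We may assume that $-1<r'(t_2)<0$. Choose $T$ with
\[r(t_2)<T-t_2<r(t_2)/|r'(t_2)|.\]
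Then $r$ extends to $[t_2,T]$ with $r''<0$ before $T$, and with $r=\rho\sin((T-t)/\rho)$ near $T$ for some $\rho>0$. Choose $h_T$ strictly between $h(t_2)$ and $h(t_2)+h'(t_2)(T-t_2)$. Then $h$ extends with $h''<0$, and with $h=h_T\cos(T-t)$ near $T$.

The metric now closes up smoothly at $t=T$ and defines a $K$-invariant metric on $\widetilde M$. On $[t_2,T)$ we have $0<h'<1$ and $-1<r'<0$. So the eigenvalues \eqref{warp} are positive, and they have positive limits at $T$. Hence $\widetilde M$ is positively curved, and so is its quotient by the free action of $K$.

\textit{The foliation.} Over $\{t<T\}$, the manifold $\widetilde M$ is a $K$-equivariant Riemannian submersion onto a disc. Near $t=T$, its fibers are the orbits of an isometric action of $SO(k+1)$ which is normalized by $K$. So the preimages of the $K$-orbits in the closed disc form an SRF, and this descends to $M_\varphi$. The set $\{t=T\}$ gives the point leaves $F_0$. The nearby leaves are the normal spheres $S^k$.
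\end{proof}

\subsection{Twisting Along a Submanifold}

\begin{cor}
Let $\Sigma$ be a $d$-dimensional star sphere for $\RR^c\oplus V_0$, with $c\geq1$. Let $M_0$ be a linear model with $k\geq\max(\dim V_0,2)$. Let $N\subset F_0$ be a closed submanifold of codimension $d-k-1$, such that its normal bundle in $F_0$ and $\nu|_N$ are both trivial.

Then $M_0$ contains a tubular neighborhood $N\times\RR^d$ of $N$ with the following property. Replacing it by $N\times(\Sigma\setminus\{pt\})$ gives a manifold which is homeomorphic to $M_0$ and has a positively curved metric with a $k$-foliation. If $N$ is a point, this manifold is $M_0\#\Sigma$, up to the orientation of $\Sigma$.
\end{cor}

\begin{proof}
Put $j=d-k-1$. Since $k\geq\dim V_0$, we can write $\RR^{c-1}\oplus V_0=\RR^j\oplus W$ with $V_0\subset W$ and $\dim W=k$. By \eqref{local}, $\Sigma$ is defined by a compactly supported equivariant map on $\RR^j\oplus W$.

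Identify a neighborhood of $N$ in $F_0$ with $N\times\RR^j$, and the sphere bundle over it with $N\times\RR^j\times S(\RR\oplus W)$. Define $\varphi(z,x,y)=(z,x,\sigma_x(y))$ there, and extend it by the identity. The Isotopy Proposition supplies the hypothesis of the Realization Theorem.

The map $\varphi$ is supported in $N\times\RR^j\times W=N\times\RR^{d-1}$. On this set it is the product of the identity of $N$ with the gluing map of $\Sigma$. So cutting and regluing by $\varphi$ performs the stated replacement along a parallel copy of $N$, which is isotopic to $N$.
\end{proof}

\section{The Classification and Its Failure}\label{Class}

\subsection{Low Dimensional Leaves}

\begin{proof}[Proof of part (i)]
The case $k=1$ is in \cite{Mo}, so let $k=2$ or $3$. Then $F_0$ has codimension at least three. So $M\setminus F_0$, and hence $L_s$, is simply connected. In particular $L_s$ has no leaf holonomy.

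Let $\mathcal L$ be a leaf of the infinitesimal foliation of a normal sphere of $L_s$. By \cite{GrG,Wi}, this foliation is by points, by one leaf, or by Hopf fibers. There is also a fiber bundle $\mathcal L\to S^k\to L_s$. Since $L_s$ is simply connected, one of the following holds:
\begin{enumerate}
\item $\mathcal L$ is a point and $L_s=S^k$;
\item $\mathcal L=S^k$ and $L_s$ is a point;
\item $k=3$, $\mathcal L=S^1$ and $L_s=S^2$.
\end{enumerate}

By the slice theorem \cite{MR}, $D(L_s)$ is a foliated disc bundle whose structure group consists of orthogonal maps preserving each infinitesimal leaf. In case (1) this group is trivial. In case (2) there is no bundle to determine. In case (3) the group reduces to the circle of complex scalars. The associated principal bundle is then a regular leaf $S^3$, so it is the Hopf bundle. In all cases $D(L_s)$ is foliated diffeomorphic to the corresponding piece of a linear model $M_0$.

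Thus both $M$ and $M_0$ arise from $D(L_s)$ by attaching a linear disc bundle. In both, its boundary sphere bundle is identified with the same smooth $S^k$-bundle $\bdy D(L_s)\to\bdy D(L_s)/\FF$. The inclusion $O(k+1)\to\Diff(S^k)$ is a homotopy equivalence for $k=2,3$ \cite{Sm,Ha}. So the resulting isomorphism between the two sphere bundles is fiberwise isotopic to a linear one, and therefore extends over the disc bundles. This gives a diffeomorphism $M\cong M_0$.
\end{proof}

\subsection{Exotic Projective Spaces}
Connected sum with an exotic sphere need not change the diffeomorphism type of a manifold, so an invariant is required. Fix $d=40+144t$ with $t\geq1$, and let $X$ be $\CP^{d/2}$ or $\HP^{d/4}$. Let $q:X\to S^d$ collapse the complement of a disc.

For normal invariants we refer to \cite{MM}. We write $\eta(g)\in[X,\mathrm{G/O}]$ for the normal invariant of a homotopy equivalence $g$ onto $X$. The standard homeomorphism $X\#\Sigma\to X$ has normal invariant $\pm q^*P(\Sigma)$.

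\begin{lemma}[Detection Lemma]
Localize at $3$, and suppose that $z\in\pi_d^s$ has nonzero image $\bar z\in\pi_d\tmf$. Then $q^*z\in[X,\mathrm{G/O}]$ is not the normal invariant of any self homotopy equivalence of $X$. In particular $q^*z\neq0$.
\end{lemma}

\begin{proof}
An element $y\in[X,\mathrm{G/O}]$ determines a stable bundle $\xi_y$ over $X$ and a degree one class in $\pi_d$ of its Thom spectrum. The difference between $\xi_y$ and the stable normal bundle of $X$ is the bundle underlying $y$.

Suppose $p_1(\xi_y)=0$. Then $\xi_y$ has a string structure at the prime $3$, which is unique because $H^3(X)=0$. The orientation $M\mathit{String}\to\tmf$ of \cite{AHR} then gives a class
\[I(y)\in\pi_d\tmf .\]

This class has two properties. First, adding $q^*z$ to $y$ adds a framed manifold representing $\pm z$ to the source of the normal map. So
\begin{equation}\label{add}
I(y+q^*z)=I(y)\pm\bar z .
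\end{equation}
Second, composing a normal map with an orientation preserving self equivalence $g$ of $X$ does not change the string bordism class of its source. By the composition formula for normal invariants \cite{Br},
\begin{equation}\label{comp}
I\big(\eta(g)+(g^{-1})^*y\big)=I(y).
\end{equation}

It remains to find a suitable $y$ that is fixed by every $g$. Every self equivalence acts trivially on $H^{4i}(X)$ for all $i$. This is clear for $\CP^{d/2}$, and for $\HP^{d/4}$ it follows from the action of $P^1$ modulo $3$. In particular $g$ preserves orientation. It also acts trivially on $\widetilde{KO}(X)_{(3)}$, which is detected by the Pontryagin character.

Let $\zeta$ be the real bundle underlying the tautological line bundle of $X$. Then $p_1(\zeta)$ generates $H^4(X;\mathbb Z_{(3)})$. The solution of the Adams conjecture gives a map $e:BSO\to\mathrm{G/O}$ at the prime $3$ which lifts $\psi^2-1$ \cite[Chapter 5]{MM}. The class $e(\zeta)$ is fixed by every $g$, and its underlying bundle has first Pontryagin class $3p_1(\zeta)$.

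Now $p_1(\CP^m)$ is $m+1$ times a generator, and $p_1(\HP^n)$ is $2(n-1)$ times a generator. Here $m=20+72t$ and $n=10+36t$, so both classes are divisible by $3$. Hence some multiple $y_0$ of $e(\zeta)$ has $p_1(\xi_{y_0})=0$.

If $\eta(g)=q^*z$, then \eqref{add} and \eqref{comp} give $I(y_0)\pm\bar z=I(y_0)$. This contradicts $\bar z\neq0$.
\end{proof}

\begin{proof}[Proof of part (iii)]
Let $\Sigma=\Sigma_d$ be as in (S2), so that $\dim V_0=7\leq k$. The assumptions on $k$ and $d$ ensure that each projective space in the statement is a linear model with leaves $S^k$.

\textit{Connected sums.} Let $X$ be $\CP^{d/2}$ or $\HP^{d/4}$. The Corollary, with $N$ a point, gives a positively curved metric with a $k$-foliation on $X\#\Sigma$. If $X\#\Sigma$ were diffeomorphic to $X$, the standard homeomorphism would yield a self equivalence of $X$ with normal invariant $\pm q^*P(\Sigma)$. This is excluded by (S2) and the Detection Lemma.

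\textit{The space $\CP^{d/2+1}$.} Put $m=d/2$ and $M_0=\CP^{m+1}$. Then $F_0=\CP^a$ with $2a=d+1-k\geq8$. Let $N\cong S^2$ be a smooth conic in $\CP^2\subset F_0$. It has codimension $d-k-1$ in $F_0$. Its normal bundle in $F_0$ and $\nu|_N$ are complex bundles of even degree and of real rank at least three. So both are trivial as real bundles.

The Corollary gives a positively curved manifold $M$ with a $k$-foliation, and a homeomorphism $\phi:M\to M_0$. We may take $\phi$ to be the identity outside $N\times\RR^d$, and a product map over $N\times\RR^d$.

A generic hyperplane $X=\CP^m$ meets $N$ transversally in two points of the same sign. After an isotopy, it meets $N\times\RR^d$ in two fibers. Its preimage under $\phi$ is then $X\#\Sigma\#\Sigma$, up to the orientation of $\Sigma$. Therefore
\[\eta(\phi)|_X=\pm2q^*P(\Sigma),\]
which is nonzero by the Detection Lemma.

Suppose that $M$ were diffeomorphic to $M_0\#\Sigma'$ for a homotopy sphere $\Sigma'$, possibly the standard one. Then $\phi$ would differ from the standard homeomorphism $M_0\#\Sigma'\to M_0$ by a self equivalence of $M_0$, up to homotopy. Every self equivalence of $\CP^{m+1}$ is homotopic to the identity or to complex conjugation. Both are diffeomorphisms that preserve the inclusion of a hyperplane up to isotopy and conjugation. The normal invariant of the standard homeomorphism vanishes on hyperplanes. So we would have $\eta(\phi)|_X=0$, a contradiction.
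\end{proof}

\begin{rmk}
The proof of (i) shows where the group is used in the theorem of Grove and Searle. An action forces the gluing map along $S(\nu)$ to be linear on each leaf, while a foliation only requires it to be a diffeomorphism on each leaf. This difference is invisible when $\Diff(S^k)\simeq O(k+1)$. Parts (ii) and (iii) show that in higher dimensions positive curvature does not remove it.
\end{rmk}

\end{document}
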